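\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[skip=.5ex]{parskip}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\PMC}{\textsc{pmc}}
\newcommand{\lf}{\mathrm{L}}
\newcommand{\rt}{\mathrm{R}}

\begin{document}
\title{Perfect Matching Cuts in Regular Graphs\\ of Nearly Maximum Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The problem \textsc{perfect matching cut} (\PMC) asks whether the vertices of a
graph can be split into two parts so that the edges between the parts form a
perfect matching. Le and Telle proved it $\NP$-complete for bipartite graphs of
maximum degree~3 and any fixed girth, using long paths of degree-2 vertices. We
prove that, for every $d\ge3$, \PMC\ is $\NP$-complete for $d$-connected
$d$-regular bipartite graphs of logarithmic girth. For $n$-vertex cubic graphs
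the girth can be $(\frac43-\varepsilon)\log_2 n$. Unless $\NP\subseteq\Ppoly$,
the problem stays intractable when the girth is within a factor $1-\varepsilon$
of the largest girth that a $d$-regular graph of that order can have. The same
holds for every non-trivial perfect coloring problem on regular graphs of degree
at least~3. As a consequence, the Strong Dichotomy Conjecture for graph covers is
true for all connected regular target graphs.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph. A partition of $V$ into sets $X$ and $Y$ is a
\emph{perfect matching cut} if each vertex has exactly one neighbor in the part
that does not contain it. Deciding whether such a partition exists is the problem
\textsc{perfect matching cut} (\PMC), shown $\NP$-complete by Heggernes and
Telle~\cite{HT}.

Le and Telle~\cite{LT} proved that, for each fixed $g$, \PMC\ is $\NP$-complete
for bipartite graphs of maximum degree~3 and girth at least~$g$. They obtain large
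girth by subdividing edges, so their graphs have many vertices of degree~2 and many
small cuts. Without degree-2 vertices, large girth is a much stronger
requirement. If $g_d(n)$ denotes the largest girth of a $d$-regular graph with at
most $n$ vertices, then for $d\ge 3$
\begin{equation}\label{eq:cage}
 \log_{d-1}n-O(1)\;\le\; g_d(n)\;\le\;2\log_{d-1}n+O(1)
\end{equation}
by the Erd\H{o}s--Sachs bound~\cite{ES} and the Moore bound.

We show that \PMC\ is hard in essentially this whole range. Fix $d\ge3$, an
integer $k$ and $\varepsilon>0$. In the following list, the inputs are $n$-vertex
$d$-regular bipartite graphs that are $d$-connected and cyclically
$k$-edge-connected.
\begin{itemize}
\item \PMC\ is $\NP$-complete for girth at least $(1-\varepsilon)\log_{d-1}n$,
and for girth at least $(\frac43-\varepsilon)\log_2n$ if $d=3$. Any better
polynomial-time construction of regular graphs of large girth improves these
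constants accordingly (Theorem~\ref{thm:main}).
\item Unless $\NP\subseteq\Ppoly$, \PMC\ has no polynomial-time algorithm for
girth at least $(1-\varepsilon)g_d(n)$ (Theorem~\ref{thm:opt}). The factor
$1-\varepsilon$ cannot be replaced by a number larger than~1, as no input would remain.
\item Both statements hold for the problem of deciding whether a graph has a
perfect coloring (equitable partition) with any fixed $d$-regular degree matrix,
apart from two matrices for which the problem is easy. Consequently, the Strong
Dichotomy Conjecture for graph covers holds for connected regular targets
(Theorem~\ref{thm:cover}).
\end{itemize}

\emph{Related work.}
Bonnet, Chakraborty and Duron~\cite{BCD} proved \PMC\ $\NP$-complete for
3-connected cubic bipartite planar graphs. Such graphs have girth~4, and no planar
graph of minimum degree~3 has girth above~5. Hardness for $d$-regular bipartite
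graphs, with no condition on the girth, follows from the work of Bok et
al.~\cite{BFHJK} on covers of two-vertex multigraphs. Further hardness results for
\PMC\ appear in~\cite{FLPR}, again by subdivision, and in~\cite{LL}, for graphs
without long induced paths. We know of no earlier result for regular graphs of
large girth. Le and Telle also give an exponential algorithm and lower bounds under the
Exponential Time Hypothesis. Building on a 2026 preprint of OpenAI that refutes this
hypothesis, Chen, Jiang and Zhu~\cite{CJZ} report a subexponential algorithm for
\PMC. We make no use of the hypothesis.

The problem $H$-\textsc{cover} asks whether an input graph covers a fixed
multigraph $H$, which may have loops and semi-edges. The \emph{Strong Dichotomy
Conjecture}~\cite{BFJKR} says that it is either polynomial for all inputs or
$\NP$-complete for simple inputs. For regular $H$ of degree at least~3, the problem
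had been classified when $H$ is simple~\cite{KPT,Fiala}, is semi-simple or has at
most two vertices~\cite{BFHJK}, or is a tree with added semi-edges~\cite{BFJK}.
The list version was known to be hard when $H$ has a semi-simple
vertex~\cite{BFJKR}.

Three of our tools adapt known ideas. The vertex gadget is the split multicover
of Kratochv\'{\i}l, Proskurowski and Telle~\cite{KPT}, see also~\cite{BFJKR}; we
need it for arbitrary degree matrices and with control of girth and order. The
palette in Lemma~\ref{lem:star} is the usual way of adding constants to a
constraint satisfaction problem~\cite{BJK}. Using a 2-factor to exclude
eigenvalues of an abelian cover goes back to Higuchi and Nomura~\cite{HN}. All
three are proved here in the form we need.

\emph{Notation and terminology.}
Throughout, $d\ge3$ is fixed and logarithms have base $d-1$. Graphs are simple
unless called multigraphs. A bipartite graph has a \emph{left} and a \emph{right}
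side. A graph is \emph{cyclically $k$-edge-connected} if no edge cut with fewer
than $k$ edges has a cycle on both of its sides. A graph $G'$ \emph{covers} $G$ if
some map $V(G')\to V(G)$ sends the neighborhood of each vertex bijectively onto
the neighborhood of its image. A cover of a $d$-regular bipartite graph of girth
at least $g$ again has these three properties.

A \emph{degree matrix} is an irreducible $q\times q$ matrix $S$ of non-negative
integers, with all row sums $d$, for which there are positive integers
$w_1,\dots,w_q$ such that
\begin{equation}\label{eq:rev}
 w_iS_{ij}=w_jS_{ji}\qquad\text{for all }i,j.
\end{equation}
The indices $1,\dots,q$ are the \emph{colors}. The \emph{row} $R_i$ is the multiset
containing each color $j$ exactly $S_{ij}$ times. It is \emph{constant} if it contains
only one color. A vertex coloring $c$ is \emph{correct at $v$} if the colors of
the neighbors of $v$ form $R_{c(v)}$. It is an \emph{$S$-coloring} if it is
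correct everywhere, and $S$-\textsc{coloring} is the problem of deciding whether
one exists. The quotient matrix of any equitable partition of a connected
$d$-regular graph is a degree matrix, with the class sizes as the $w_i$. On
$d$-regular graphs,
\[
 \text{\PMC\ is $S$-\textsc{coloring} for }\;
 S=\begin{pmatrix}d-1&1\\1&d-1\end{pmatrix}.
\]
If all rows are constant, then $S=(d)$ or
$S=\left(\begin{smallmatrix}0&d\\d&0\end{smallmatrix}\right)$. We call these two
matrices \emph{trivial}; they lead to testing regularity and bipartiteness. From
now on $S$ is a fixed non-trivial degree matrix. Constants may depend on~$S$.

\section{Hardness results}\label{sec:hard}
In this section we turn an arbitrary $d$-regular graph of large girth into
gadgets, and assemble a hard instance from linearly many of them. We begin with
the problem from which we reduce.

\subsection{Star systems}
A \emph{state} is a pair $(i,j)$ with $S_{ij}>0$; by~\eqref{eq:rev}, this is equivalent
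to $S_{ji}>0$. In an $S$-colored bipartite graph, the state of an edge
with left end $u$ and right end $v$ is $(c(u),c(v))$. The states around a left
vertex form a \emph{left star}: a tuple $((i,j_1),\dots,(i,j_d))$ where
$j_1,\dots,j_d$ is an ordering of $R_i$. Similarly, a \emph{right star} is a tuple
$((i_1,j),\dots,(i_d,j))$ where $i_1,\dots,i_d$ is an ordering of $R_j$.

A \emph{star system} is a list of \emph{constraints}. Each is a $d$-tuple of
variables, with repetitions allowed, and is marked left or right. A
\emph{solution} assigns states to the variables so that every left constraint
becomes a left star and every right constraint a right star. The system is
\emph{connected} if its constraints cannot be split into two non-empty groups
with no common variable.

\begin{lemma}\label{lem:star}
Deciding whether a connected star system has a solution is $\NP$-hard.
\end{lemma}
\begin{proof}
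Fix a color $i_0$ whose row is not constant. Write $R_{i_0}=\{a_1,\dots,a_d\}$
with $a_1,a_2,a_3$ not all equal. Consider the following problem: given triples of
variables, assign values to the variables so that each triple becomes a
permutation of $(a_1,a_2,a_3)$. If two of the three values coincide, this is
\textsc{positive 1-in-3 3-sat}. Otherwise it contains graph 3-coloring, by
extending each edge to a triple with a new variable. In both cases it is
$\NP$-hard~\cite{GJ}, and we reduce from it.

\emph{The palette.} Let $\widehat S$ be the bipartite graph with vertices $i^\lf$
and $i^\rt$ for every color $i$, and an edge $i^\lf j^\rt$ for every state $(i,j)$.
It is the bipartite double cover of a connected graph, possibly with loops. Hence
it is connected or has two components of equal order. Let $C$ be the component
containing $i_0^\lf$. Take a variable $p_{ij}$ for each edge $i^\lf j^\rt$ of $C$.
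For each vertex $i^\lf$ of $C$, take a left constraint listing every $p_{ij}$ exactly
$S_{ij}$ times. For each vertex $j^\rt$ of $C$, take a right constraint listing every
$p_{ij}$ exactly $S_{ji}$ times. The assignment $p_{ij}=(i,j)$ satisfies these
constraints.

Any solution of them has the form $p_{ij}=(h_\lf(i),h_\rt(j))$, where
\[
 h_\rt(R_i)=R_{h_\lf(i)}\quad\text{and}\quad h_\lf(R_j)=R_{h_\rt(j)}
\]
as multisets, for all $i^\lf,j^\rt$ in $C$. Together, $h_\lf$ and $h_\rt$ define a
map $V(C)\to V(\widehat S)$ whose image is closed under taking neighbors. The
image thus contains a component of $\widehat S$, so the map is injective.

\emph{The triples.} For each variable $y$ of the given instance, take new
variables $y',y'',y'''$ and add the triples $(p_{i_0a_1},y',y'')$ and
$(y',y,y''')$. Turn every triple, old or new, into a left constraint by appending
$p_{i_0a_4},\dots,p_{i_0a_d}$. With the palette, this gives a connected star
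system.

Suppose the given instance has a solution, and put $p_{ij}=(i,j)$. If $y$ has
value $a_s$ with $s\in\{1,2,3\}$, give $y$ the state $(i_0,a_s)$ and give $y'$ the state
$(i_0,a_t)$ for some $t\in\{2,3\}\setminus\{s\}$. Then $y''$ and $y'''$ can be chosen to
complete their stars, and we have a solution of the system.

Conversely, in a solution of the system, the added triples force the first
coordinate of every $y$ to be $h_\lf(i_0)$. The row of this color is
$\{h_\rt(a_1),\dots,h_\rt(a_d)\}$. So the second coordinates of each original
triple are a permutation of $(h_\rt(a_1),h_\rt(a_2),h_\rt(a_3))$. As $h_\rt$ is
injective, the given instance has a solution.\qed
\end{proof}

\subsection{The vertex gadget}
Let $L$ be any $d$-regular graph, with $N$ vertices and girth $g$.

\begin{lemma}\label{lem:multi}
From $L$ one can compute in polynomial time a connected $d$-regular bipartite
graph $M$ with $O(N)$ vertices and girth at least $g$, and a vertex $r$ of $M$ with
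neighbors $r_1,\dots,r_d$, such that $M-r$ is connected and the following holds. For
every color $i$ and every ordering $j_1,\dots,j_d$ of $R_i$, some $S$-coloring of
$M$ gives $r$ the color $i$ and each $r_t$ the color $j_t$.
\end{lemma}
\begin{proof}
Take $w_i$ left and $w_i$ right vertices of each color $i$. Give each vertex of
color $i$ exactly $S_{ij}$ half-edges of type $j$. By~\eqref{eq:rev}, the
half-edges of type $j$ at left vertices of color $i$ can be paired with those of
type $i$ at right vertices of color $j$. This yields an $S$-colored $d$-regular
bipartite multigraph $B$ of constant size.

By K\H{o}nig's theorem, the edges of a $d$-regular bipartite multigraph can be
labeled $1,\dots,d$ so that every vertex meets each label once. For each choice
$\sigma=(i;j_1,\dots,j_d)$ as in the lemma, take a copy $B_\sigma$ of $B$ and a
left vertex $b_\sigma$ of color $i$. Label $B_\sigma$ so that the edge with label
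$t$ at $b_\sigma$ leads to color $j_t$. Let $B_0$ be the bipartite double cover of
$L$, with any such labeling and any left vertex $b_0$.

Form the product of $B_0$ and all $B_\sigma$. Its vertices are the tuples with one
vertex from each factor, all left or all right. The edge with label $t$ at a tuple
follows label $t$ in every coordinate. Let $r=(b_0,(b_\sigma)_\sigma)$, let $r_t$ be
its neighbor along label $t$, and let $M$ be the component of $r$. Then $M$ has
$O(N)$ vertices. Consecutive edges of a cycle of $M$ have different labels, so the
cycle projects to a closed non-backtracking walk in $B_0$. Hence $M$ is simple and
has girth at least $g$. Coloring each tuple by the color of its
$\sigma$-coordinate gives the $S$-coloring required for $\sigma$.

Finally, suppose a component of $M-r$ contains $s$ of the vertices $r_t$; then $s\ge1$. Counting its
edges from the left and from the right shows that $d$ divides $s$. So $s=d$, and
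$M-r$ is connected.\qed
\end{proof}

The \emph{vertex gadget} is $D=M-r$, and $r_1,\dots,r_d$ are its \emph{terminals}.
A path in $D$ between two different terminals has length at least $g-2$. The next
lemma says that $D$ behaves like a vertex turned inside out: it sees one color
and shows a row. For \PMC, it says that the outside neighbors of $D$ lie in the same part,
and exactly one terminal lies in the other part.

\begin{lemma}\label{lem:split}
Let $D$ be an induced subgraph of a $d$-regular graph $G$, and let $o_t$ be the
neighbor of $r_t$ outside $D$. A coloring $c$ of $o_1,\dots,o_d,r_1,\dots,r_d$
extends to a coloring that is correct at all vertices of $D$ if and only if
$c(o_1)=\dots=c(o_d)=a$ for some color $a$, and $c(r_1),\dots,c(r_d)$ is an
ordering of $R_a$.
\end{lemma}
\begin{proof}
The condition is sufficient by Lemma~\ref{lem:multi}. For necessity, let $c$ be
correct at all vertices of $D$. Take any color $i$, any ordering $j_1,\dots,j_d$ of
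$R_i$, and the corresponding $S$-coloring $c'$ of $M$. Put $W(a,a)=1/w_a$, and
$W(a,b)=0$ for $a\ne b$. For each vertex $v$ of $D$, \eqref{eq:rev} gives
\[
 \sum_{u\in N_G(v)}W(c(u),c'(v))=\frac{S_{c(v)c'(v)}}{w_{c'(v)}}
 =\frac{S_{c'(v)c(v)}}{w_{c(v)}}=\sum_{u\in N_M(v)}W(c(v),c'(u)).
\]
Sum this over $v$. An edge $uv$ of $D$ contributes $W(c(u),c'(v))+W(c(v),c'(u))$
to both sides. What remains is
\begin{equation}\label{eq:flux}
 \sum_{t=1}^d W(c(o_t),j_t)=\sum_{t=1}^d W(c(r_t),i).
\end{equation}
The right side does not depend on the ordering $j_1,\dots,j_d$.

Call a color \emph{mixed} if it occurs in a non-constant row. At most one color
is not mixed. Indeed, if $a$ is not mixed, then for each $i\in R_a$ the row $R_i$
contains $a$, and hence only $a$. By irreducibility, all colors other than $a$ then
occur in $R_a$. As $S$ is non-trivial, $R_a$ must be non-constant, so all those
colors are mixed.

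Suppose now that $c(o_s)=a\ne a'=c(o_t)$. By symmetry we may assume that $a$ is
mixed, say $a,b\in R_i$ with $b\ne a$. Order $R_i$ so that $j_s=a$ and $j_t=b$.
Exchanging $j_s$ and $j_t$ decreases the left side of~\eqref{eq:flux} by
$1/w_a+W(a',b)>0$, a contradiction. Hence all $o_t$ have the same color $a$.
Now~\eqref{eq:flux} says that the number of terminals of color $i$ is
$w_iS_{ia}/w_a=S_{ai}$.\qed
\end{proof}

\subsection{The tie gadget}
We next force two edges to have the same state. A \emph{half-tie} consists of
vertices $z_1,\dots,z_d$ and copies $D_1,\dots,D_d$ of $D$. The vertex $z_s$ is
joined to the $s$-th terminal of $D_t$ for all pairs $(s,t)$ except $(1,1)$ and
$(2,2)$. For $e\in\{1,2\}$, let $x_e$ be the $e$-th terminal of $D_e$. A \emph{tie}
consists of two half-ties, the second written with bars, together with the edges
$x_1\bar x_1$ and $x_2\bar x_2$. It is connected, since $d\ge3$ and $D$ is connected.

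Let $u_1v_1$ and $u_2v_2$ be distinct edges of a $d$-regular bipartite graph $G$,
with $u_1,u_2$ on the left. The edges may share an end. To \emph{tie} them,
delete both, add a new tie, and add the edges $u_ez_e$ and $\bar z_ev_e$ for
$e=1,2$. The resulting graph $G'$ is $d$-regular. It is bipartite, with the $z_s$ on
the right and the $\bar z_s$ on the left.

\begin{lemma}\label{lem:tie}
The restrictions to $V(G)$ of the $S$-colorings of $G'$ are exactly the
$S$-colorings of $G$ in which $u_1v_1$ and $u_2v_2$ have the same state. In $G'$,
this is also the state of $u_1z_1$ and $u_2z_2$.
\end{lemma}
\begin{proof}
Let $c$ be an $S$-coloring of $G'$. By Lemma~\ref{lem:split} applied to $D_3$, all $z_s$
have the same color $a$. Each $D_t$ has $z_3$ as an outside neighbor. Hence its
terminals are colored by $R_a$, and $\bar x_1,\bar x_2$ have color $a$.
Symmetrically, all $\bar z_s$ have the same color $b$, and $x_1,x_2$ have color $b$.

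The colors of the $d^2$ terminals of $D_1,\dots,D_d$ form $d$ copies of $R_a$. So
do the colors in the neighborhoods of $z_1,\dots,z_d$, counted with multiplicity.
The second list of vertices is the first with $x_1,x_2$ replaced by $u_1,u_2$.
Therefore $c(u_1)=c(u_2)=b$. Symmetrically, $c(v_1)=c(v_2)=a$. Thus
$c(z_e)=c(v_e)$ and $c(\bar z_e)=c(u_e)$, so $c$ restricts to an $S$-coloring of $G$
in which both edges have state $(b,a)$.

Conversely, let both edges have state $(b,a)$ in an $S$-coloring of $G$. Order
$R_a$ as $j_0,\dots,j_{d-1}$ with $j_0=b$. Give all $z_s$ the color $a$, and give the
$s$-th terminal of $D_t$ the color $j_{(s-t)\bmod d}$. Color the second half-tie in
the same way with $a$ and $b$ exchanged. Then $x_e$ has the color of $u_e$ and
$\bar x_e$ that of $v_e$. So the coloring is correct at all $z_s$, all $\bar z_s$ and all
vertices of $G$. By Lemma~\ref{lem:split} it extends correctly to all copies
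of~$D$.\qed
\end{proof}

\begin{theorem}\label{thm:red}
Given a connected star system with $m$ constraints and a $d$-regular graph $L$
with $N$ vertices and girth $g$, one can compute in polynomial time a connected
$d$-regular bipartite graph $G$ with $O(mN)$ vertices and girth at least $g$ that
has an $S$-coloring if and only if the system has a solution.
\end{theorem}
\begin{proof}
Take a copy of $M$ for each constraint, with $r$ on the left for a left constraint
and on the right for a right constraint. The edge $rr_t$ \emph{represents} the
$t$-th entry of the constraint. By Lemma~\ref{lem:multi}, the tuples of states that
these $d$ edges can take in an $S$-coloring of the copy are exactly the left
stars or the right stars, respectively.

For each variable, list its occurrences, and successively tie the edges
representing consecutive occurrences. After $u_1v_1$ and $u_2v_2$ have been tied,
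the edges $u_1z_1$ and $u_2z_2$ take over as representatives. Let $G$ be the
final graph. By Lemma~\ref{lem:tie} and induction, $G$ has an $S$-coloring if and
only if the system has a solution. We used $m$ copies of $M$ and fewer than $dm$
ties, so $G$ has $O(mN)$ vertices. Since ties are connected and the system is
connected, so is $G$.

Consider a cycle of $G$ that meets a copy of $D$ in a tie. Either it stays inside
this copy, or it passes through the copy between two different terminals. In both
cases its length is at least $g$. Every vertex $z_s$ or $\bar z_s$ has at most one
neighbor outside the copies of $D$ in its tie. So any other cycle avoids all ties,
and lies in one of the initial copies of $M$.\qed
\end{proof}

\section{Removing small cuts}\label{sec:lift}
The graph of Theorem~\ref{thm:red} has small cuts around its gadgets. We remove
them by passing to a cover of bounded degree. Every $S$-coloring of a graph lifts
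to its covers. The difficulty is to ensure that the cover has no other
$S$-colorings.

\begin{theorem}\label{thm:lift}
Let $k\ge d$ and $\gamma>0$ be fixed. There are a prime $\ell$ and a
polynomial-time algorithm with the following property. Given a connected $d$-regular
bipartite graph $G$ of sufficiently large order $n$ and girth $g\ge\gamma\log n$,
it computes a cover $\widetilde G$ of $G$ with $\ell n$ vertices such that
\begin{itemize}
\item[\textup{(i)}] every $S$-coloring of $\widetilde G$ is the lift of an
$S$-coloring of $G$;
\item[\textup{(ii)}] $\widetilde G$ is $d$-connected and cyclically
$k$-edge-connected.
\end{itemize}
\end{theorem}
\begin{proof}
Fix an integer $K\ge(d-1)^{2(k+2)/\gamma}$ and a prime $\ell>\max\{k,K+2q\}$. We
assume $n$ so large that $g>(d+1)k$. We shall choose a \emph{voltage}
$\varphi(u,v)=-\varphi(v,u)\in\mathbb Z_\ell$ for each edge $uv$ of $G=(V,E)$. The
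cover $\widetilde G$ has vertex set $V\times\mathbb Z_\ell$, and $(u,x)$ is adjacent
to $(v,x+\varphi(u,v))$ for each $uv\in E$. Let $\zeta=e^{2\pi\sqrt{-1}/\ell}$. Let
$A$ be the $V\times V$ matrix with $A_{uv}=\zeta^{\varphi(u,v)}$ for $uv\in E$, and
zeros elsewhere.

\emph{Avoiding eigenvalues.} Two disjoint perfect matchings of $G$ form a
2-factor. Orient its cycles, and let $\pi(v)$ be the successor of $v$. Write
$V=\{v_1,\dots,v_n\}$. We choose the voltages one at a time: first on the edges
outside the 2-factor, then on $v_1\pi(v_1),\dots,v_n\pi(v_n)$ in this order.

Let $A_t$ be the matrix $A$ just after $v_t\pi(v_t)$ has been treated, with zeros
in the positions of untreated edges. Let $\delta_t(\lambda)$ be the determinant of
the submatrix of $A_t-\lambda I$ with rows $v_1,\dots,v_t$ and columns
$\pi(v_1),\dots,\pi(v_t)$, and let $\delta_0(\lambda)=1$. The number
$z=\zeta^{\varphi(v_t,\pi(v_t))}$ is the lower right entry of this submatrix. The only
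other entry that can depend on $z$ is in row $\pi(v_t)$ and column $v_t$, and equals
$z^{-1}$. Hence
\[
 \delta_t(\lambda)=\delta_{t-1}(\lambda)\,z+\alpha+\beta z^{-1},
\]
where $\alpha$ and $\beta$ do not depend on $z$. If $\delta_{t-1}(\lambda)\neq0$,
at most two voltages give $\delta_t(\lambda)=0$.

Call a voltage for $v_t\pi(v_t)$ \emph{admissible} if it gives
$\delta_t(\lambda)\neq0$ for all eigenvalues $\lambda$ of $S$. On edges outside the
2-factor, every voltage is admissible. As long as we choose admissible voltages,
each edge has at least $\ell-2q\ge K$ of them. They can be found in polynomial
time, since all determinants are over a fixed number field. At the end
$\delta_n(\lambda)=\pm\det(A-\lambda I)$, so $A$ and $S$ have no common eigenvalue.

\emph{Choosing among admissible voltages.} Let $\mathcal C$ be the family of all
graphs that contain a cycle and are a component of $G-Z$ for some $Z\subseteq V$
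with $|Z|\le k$. It has at most $(n+1)^{k+1}$ members. Call an edge of
$C\in\mathcal C$ \emph{closing for $C$} if its ends are joined by a path of earlier
edges of $C$, in the order of treatment. If $C$ has $s$ vertices, then $s\ge g$ and
$C$ has at least $(ds-dk)/2$ edges. So the number of its closing edges is
$|E(C)|-s+1\ge(g-dk)/2$.

At any moment, $C$ is \emph{balanced} if the voltages sum to zero along every cycle
of treated edges of $C$. Give $C$ the weight $K^{-j}$ if it is balanced and has
$j$ untreated closing edges, and the weight 0 if it is not balanced. Initially the total
weight is at most
\[
 (n+1)^{k+1}K^{-(g-dk)/2}\le(n+1)^{k+1}K^{dk/2}n^{-(k+2)}<1
\]
for large $n$. Treating an edge changes the weight of $C$ only if $C$ is balanced
and the edge is closing for $C$. In that case one voltage multiplies the weight by
$K$, and all others make it zero. There are at least $K$ admissible voltages, so by
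averaging one of them does not increase the total weight. We always choose such a
voltage. At the end, a balanced member would have weight~1. Hence every
$C\in\mathcal C$ has a cycle with non-zero voltage sum. As $\ell$ is prime, the
preimage of $C$ in $\widetilde G$ is connected.

\emph{Proof of \textup{(i)}.} Let $c$ be an $S$-coloring of $\widetilde G$. Define an
$n\times q$ matrix $F$ by $F_{vj}=\sum_{x:\,c(v,x)=j}\zeta^{-x}$. Then
\[
 (AF)_{uj}=\sum_{x\in\mathbb Z_\ell}\zeta^{-x}\,
 \bigl|\{v\in N_G(u): c(v,x+\varphi(u,v))=j\}\bigr|
 =\sum_{x\in\mathbb Z_\ell}\zeta^{-x}S_{c(u,x)\,j}=(FS)_{uj}.
\]
If $f$ is the characteristic polynomial of $S$, it follows that
$f(A)F=Ff(S)=0$. The matrix $f(A)$ is invertible, so $F=0$. Since $\ell$ is prime,
a non-empty sum of distinct $\ell$-th roots of unity vanishes only if it contains
all of them. Thus $c$ is constant on every set $\{v\}\times\mathbb Z_\ell$, which
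proves~(i).

\emph{Proof of \textup{(ii)}.} When a set of at most $k$ vertices is deleted from a
$d$-regular graph, a tree component with $s$ vertices sends $(d-2)s+2$ edges to
this set. So the tree components have at most $dk$ vertices in total.

Let $\widetilde Z$ be a set of at most $k$ vertices of $\widetilde G$, and let $Z$ be
its image in $G$. Let $U$ consist of $Z$ and the vertices of the tree components of
$G-Z$. Then $|U|\le(d+1)k<g$. So $U\neq V$, and both $U$ and its preimage induce
forests. The other components of $G-Z$ belong to $\mathcal C$, so their preimages are
connected, and they avoid $\widetilde Z$. Any two of these components are joined by
a path in $G$. This path has $\ell>k$ disjoint lifts, one of which avoids
$\widetilde Z$. Hence one component of $\widetilde G-\widetilde Z$ contains all vertices
outside the preimage of $U$. The remaining components are trees, and have at most
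$dk$ vertices in total.

If $|\widetilde Z|<d$, such a tree would send at least $d$ edges to $\widetilde Z$,
two of them to the same vertex. This would close a cycle of length at most
$dk+1<g$. So $\widetilde G$ is $d$-connected.

Finally, take an edge cut with at most $k$ edges, and let $\widetilde Z$ contain one
end of each. One component of $\widetilde G-\widetilde Z$ misses at most $(d+1)k<g$
vertices of $\widetilde G$, and it lies on one side of the cut. The other side is too
small to contain a cycle.\qed
\end{proof}

\section{Nearly maximum girth, and graph covers}\label{sec:main}
Write $\mathcal G_{d,k}$ for the class of $d$-regular bipartite graphs that are
$d$-connected and cyclically $k$-edge-connected, where we may assume $k\ge d$.
Our reduction multiplies the order of $L$ only by $O(m)$. By making $L$ much larger
than the star system, we lose almost nothing in the ratio of the girth to the
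logarithm of the order.

\subsection{Constructible girth}
Call $\gamma>0$ \emph{constructible} if some algorithm, given $t$, returns in time
polynomial in $t$ a $d$-regular graph with $N\ge t$ vertices and girth at least
$\gamma\log N$.

Every $\gamma<1$ is constructible by the argument of Erd\H{o}s and
Sachs~\cite{ES}, which we recall. Start with $N=6(d-1)^{g-1}$ isolated vertices,
and keep the maximum degree at most $d$ and the girth at least $g$. While the
graph is not $d$-regular, there are vertices $u,v$ of degree less than $d$, where $u=v$ only
if this degree is at most $d-2$. A ball of radius $g-1$ has fewer than $N/2$
vertices, so some $z$ is at distance at least $g$ from both $u$ and $v$. If
$\deg(z)<d$, add $uz$. Otherwise replace an edge $zy$ by $uz$ and $vy$. A new cycle
contains a path of old edges from $\{u,v\}$ to $\{y,z\}$, or from $y$ to $z$
avoiding $zy$, and so has length at least $g$. Each step increases the number of edges, so we
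reach a $d$-regular graph of girth at least $g\ge\log N-2$.

For $d=3$, every $\gamma<\frac43$ is constructible. Indeed, Weiss~\cite{Weiss} proved
$\log_2N<\frac34g+\frac32$ for an infinite family of the explicit bipartite cubic
graphs of Biggs and Hoare~\cite{BH}. Every $\gamma<\frac43$ is also constructible if $d-1$ is a prime
congruent to 1 modulo~4, since the bipartite graphs of Lubotzky, Phillips and
Sarnak~\cite{LPS} have girth at least $\frac43\log N-O(1)$. Both families are
indexed by the primes in fixed residue classes, and have order polynomial in the prime.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $\gamma$ be constructible, and let $0<\gamma'<\gamma$. For every
$k$, \PMC\ is $\NP$-complete for $n$-vertex graphs in $\mathcal G_{d,k}$ of girth
at least $\gamma'\log_{d-1}n$. The same holds for $S$-\textsc{coloring}, for every
non-trivial degree matrix~$S$.
\end{theorem}
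\begin{proof}
Membership in $\NP$ is clear. Take a connected star system with $m$ constraints.
For a graph $L$ with $N$ vertices, Theorem~\ref{thm:red} followed by
Theorem~\ref{thm:lift}, with parameter $\gamma'$, produces $n\le\kappa mN$ vertices,
where $\kappa$ is a constant. Put $\eta=\gamma/\gamma'-1$. Construct $L$ with girth
$g\ge\gamma\log N$, where $N\ge(\kappa m)^{1/\eta}$ and $N$ exceeds a suitable
constant. Then $\kappa mN\le N^{1+\eta}$, and hence $g\ge\gamma'\log(\kappa mN)$.
So Theorem~\ref{thm:lift} does apply. Its output lies in $\mathcal G_{d,k}$, has girth
at least $\gamma'\log n$, and has an $S$-coloring if and only if the system has a
solution. Lemma~\ref{lem:star} completes the proof.\qed
\end{proof}

Since $N$ may be taken above any constant, we obtain in particular that, for every fixed $g$,
\PMC\ is $\NP$-complete for 3-connected cubic bipartite graphs of girth at
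least~$g$. This strengthens the theorem of Le and Telle. The condition $d\ge3$ is
necessary, since \PMC\ is easy for paths and cycles.

\subsection{The largest possible girth}
The asymptotic behavior of $g_d(n)$ is unknown. We can avoid having to know it by supplying
$L$ as advice.

\begin{theorem}\label{thm:opt}
Let $d\ge3$, $k$ and $\varepsilon>0$ be fixed. Unless $\NP\subseteq\Ppoly$, no
polynomial-time algorithm solves \PMC\ for $n$-vertex graphs in
$\mathcal G_{d,k}$ of girth at least $(1-\varepsilon)g_d(n)$. The same holds for
$S$-\textsc{coloring}, for every non-trivial degree matrix~$S$.
\end{theorem}
\begin{proof}
We may assume $\varepsilon\le\frac12$. Let $\kappa$ be as in the previous proof, now
for Theorem~\ref{thm:lift} with parameter $\frac14$. By~\eqref{eq:cage},
$\frac12\log x\le g_d(x)\le3\log x$ for all large $x$. Fix $T$ with
$(1-\varepsilon^2)^T<\frac16$. Given $m$, let $N_0$ be the maximum of
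$(\kappa m)^{1/\varepsilon}$ and a large constant, and let
$N_{t+1}=N_t^{1+\varepsilon}$. Some $t<T$ satisfies
$g_d(N_t)\ge(1-\varepsilon)g_d(N_{t+1})$, for otherwise
\[
 \tfrac12\log N_0\le g_d(N_0)<(1-\varepsilon)^Tg_d(N_T)
 \le3(1-\varepsilon^2)^T\log N_0<\tfrac12\log N_0 .
\]
Let $L$ be a $d$-regular graph with at most $N_t$ vertices and girth $g_d(N_t)$.
It depends only on $m$, and its size is polynomial in $m$. We have
$\kappa mN_t\le N_{t+1}$ and $g_d(N_t)\ge\frac14\log N_{t+1}$. So
Theorems~\ref{thm:red} and~\ref{thm:lift} turn any connected star system with $m$
constraints into an equivalent graph in $\mathcal G_{d,k}$ with $n\le N_{t+1}$
vertices. Its girth is at least
$g_d(N_t)\ge(1-\varepsilon)g_d(n)$. A polynomial-time algorithm for such graphs
would therefore solve the problem of Lemma~\ref{lem:star} with polynomial
advice.\qed
\end{proof}

\subsection{Covers of regular multigraphs}
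Let $H$ be a connected $d$-regular multigraph, with loops and semi-edges allowed.
A loop adds two to the degree of its vertex and a semi-edge adds one. With the same
convention, the adjacency matrix $S_H$ of $H$ is a degree matrix with all $w_i=1$.
It is trivial exactly if $H$ has one vertex or is a \emph{dipole}, that is, two
vertices joined by $d$ parallel edges.

A bipartite graph covers $H$ if and only if it has an
$S_H$-coloring~\cite[Section~2]{BFHJK}. The reason is that the edges between two color
classes, or within one class, form a regular bipartite graph. This graph splits
into perfect matchings: one for each corresponding edge or semi-edge of $H$, and two for each
loop. Theorem~\ref{thm:main} thus gives the following.

\begin{theorem}\label{thm:cover}
Let $H$ be a connected regular multigraph of degree $d\ge3$, with loops and
semi-edges allowed. If $H$ has at least two vertices and is not a dipole, then
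$H$-\textsc{cover} is $\NP$-complete for simple graphs, even for those of
Theorem~\ref{thm:main}.
\end{theorem}

For a dipole, $H$-\textsc{cover} is a test of regularity and bipartiteness. For
degree at most~2 it is polynomial, since the components of a cover are paths or
cycles. For one-vertex $H$, Bok et al.~\cite{BFHJK} proved that it is either
polynomial for all inputs or $\NP$-complete for simple inputs. Hence the Strong
Dichotomy Conjecture holds for every connected regular multigraph~$H$.

\section{Conclusion}
Regularity, bipartiteness, high connectivity and nearly maximum girth do not make
\PMC\ easier, even when imposed together. The same is true of every non-trivial
perfect coloring problem of degree at least~3. Theorem~\ref{thm:opt} uses advice
only because we cannot construct graphs of girth $(1-\varepsilon)g_d(n)$
efficiently.

Our instances have no small cuts separating cycles, but they are not expanders.
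\begin{quote}
Is \PMC\ $\NP$-complete for cubic expanders of logarithmic girth?
\end{quote}
Lemma~\ref{lem:split} compares a coloring with colorings in which the deleted vertex
takes every color, and this uses regularity. The Strong Dichotomy Conjecture for
non-regular targets is not settled here.
\begin{quote}
For which degree matrices with unequal row sums is $S$-\textsc{coloring}
$\NP$-complete on graphs of large girth?
\end{quote}

\end{document}
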